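\documentclass{amsart}
\usepackage{amssymb}
\title[Initial segments of the P-points]{Initial segments of the P-points under Rudin--Keisler and Tukey reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{mth}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\RK}{RK}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\nor}{nor}

\begin{document}
\begin{abstract}
Blass asked in 1973 which partial orders embed into the P-points under Rudin--Keisler reducibility. Raghavan and Shelah showed that, under a weak form of Martin's axiom, all partial orders of size at most $\cc$ do. Far less has been known about initial segments, where every predecessor must be controlled. Assuming the Continuum Hypothesis, we prove that a semilattice with least and greatest elements is the semilattice of constellations of a P-point if and only if it has size at most $\cc$ and is countably equationally compact. Every such semilattice, including $\mathcal P(\omega)/\mathrm{FIN}$, is an initial segment of the Rudin--Keisler order. So is every well-founded partial order of size at most $\cc$ with a least element. We also prove that every finite lattice is the structure of all Tukey types of ultrafilters below some P-point.
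\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about the global structure of the ultrafilters on $\omega$ is expressed in terms of two quasi-orders. The first questions about such an order concern what can be embedded into it. The next concern its initial segments, which show what the whole collection of objects reducible to a given one can look like. This paper is about questions of the second kind. We begin with the definitions.

\begin{Def}
Let $\U$ and $\V$ be ultrafilters. We write $\V\le_{RK}\U$ if $\V=f(\U)=\{X:f^{-1}(X)\in\U\}$ for some function $f$. For directed sets $D$ and $E$ we write $D\le_T E$ if some map from $D$ to $E$ takes unbounded sets to unbounded sets; such a map is a \emph{Tukey map}. Ultrafilters are directed by reverse inclusion.
\end{Def}

A monotone map from $E$ onto a cofinal subset of $D$ also witnesses $D\le_TE$, and $D\times E$ is the least upper bound of $D$ and $E$ under $\le_T$. Rudin--Keisler reducibility implies Tukey reducibility.

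\begin{Def}
An ultrafilter $\U$ is a \emph{P-point} if every function on its underlying set is constant or finite-to-one on a member of $\U$. It is \emph{selective} if the same holds with one-to-one in place of finite-to-one. An ultrafilter on $\omega$ is \emph{rapid} if the increasing enumerations of its members are cofinal in $\omega^\omega$.
\end{Def}

Blass \cite{Bl73} embedded $\omega_1$ and the real line into the P-points under $\le_{RK}$, using Martin's axiom for $\sigma$-centered posets. From the same hypothesis Raghavan and Shelah \cite{RS} embedded $\mathcal P(\omega)/\mathrm{FIN}$, for both $\le_{RK}$ and $\le_T$. Kuzeljevic and Raghavan \cite{KR} embedded $\cc^+$ under the Continuum Hypothesis ($\CH$). See \cite{survey} for a survey.

These embeddings do not describe the other predecessors of the ultrafilters involved. Let $\RK(\U)$ be the partial order of all Rudin--Keisler classes below $\U$. If $\U$ is a P-point, all these classes consist of P-points. The selective ultrafilters are those for which $\RK(\U)$ has one element. Rosen \cite{Ro} obtained initial segments of type $\omega_1$ under $\CH$, and Laflamme \cite{La} obtained the reverse of every countable successor ordinal. On the Tukey side, Raghavan and Todorcevic \cite{RT} proved that selective ultrafilters are minimal, and Dobrinen and Todorcevic \cite{DT2} showed that Laflamme's chains are Tukey initial segments. Dobrinen, Mijares and Trujillo \cite{DMT} obtained the finite Boolean algebras and $[\omega]^{<\omega}$ as Tukey initial segments, together with Rudin--Keisler structures given by the embeddability orders of certain Fra\"iss\'e classes. The following question lies behind this work.

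\begin{Question}\label{q}
Assuming $\CH$, which partial orders occur as the structure of all ultrafilters below a P-point, under $\le_{RK}$ or under $\le_T$?
\end{Question}

The order $\RK(\U)$ is a quotient of a finer invariant, which goes back to Puritz \cite{Pu}.

\begin{Def}
Consider the functions that are not constant on any member of $\U$. Put $f\le_\U g$ if there is a function $h$ such that $f=h\circ g$ on a member of $\U$. The equivalence classes of $\le_\U$ are the \emph{constellations} of $\U$, and $\Con(\U)$ is the partial order they form.
\end{Def}

Pairing of functions makes $\Con(\U)$ a join-semilattice, whose greatest element is the class of the identity. Its elements correspond to the finitely generated nonstandard submodels of the ultrapower of $\omega$, in the language with all functions. For a P-point $\U$, it has a least element exactly when some selective ultrafilter is Rudin--Keisler below $\U$. It turns out that in this case a single algebraic condition governs $\Con(\U)$.

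\begin{Def}
A semilattice $L$ is \emph{countably compact} if a countable system of equations between joins of variables and elements of $L$ has a solution in $L$ whenever each of its finite subsystems has one.
\end{Def}

This is the countable version of equational compactness, which was studied for semilattices by Gr\"atzer and Lakser \cite{GL}. We will prove the following.

\begin{mth}
Assume $\CH$.
\begin{enumerate}
\item A semilattice $L$ with least and greatest elements is isomorphic to $\Con(\U)$ for some P-point $\U$ if and only if $|L|\le\cc$ and $L$ is countably compact. In this case $\U$ can be chosen so that also $\RK(\U)\cong L$, and $\le_T$ agrees with $\le_{RK}$ on $\RK(\U)$.
\item A well-founded partial order is isomorphic to $\RK(\U)$ for some P-point $\U$ if and only if it has size at most $\cc$ and has least and greatest elements.
\item Let $P$ be a semilattice of size at most $\cc$ with a least element, in which every element has finitely many predecessors. Then $P$ is isomorphic to an initial segment of the Tukey types of all ultrafilters on $\omega$, and each type in this segment contains a rapid P-point.
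\end{enumerate}
\end{mth}

In particular every finite lattice is an initial segment of both orders. Part (1) shows that under $\CH$ the embedding of \cite{RS} can be taken onto a Rudin--Keisler initial segment. It also classifies the possibilities for P-points with countably many constellations.

\begin{Cor}\label{c:examples}
Assume $\CH$.
\begin{enumerate}
\item Each of the following is isomorphic to $\RK(\U)$ for some P-point $\U$: the algebra $\mathcal P(\omega)/\mathrm{FIN}$, the interval $[0,1]$, and every complete lattice of size at most $\cc$ in which
\[
a\vee\bigwedge_n b_n=\bigwedge_n(a\vee b_n)\quad\text{whenever } b_0\ge b_1\ge\cdots. \tag{$*$}
\]
\item A countable partial order is isomorphic to $\Con(\U)$ for some P-point $\U$ if and only if it is a complete lattice satisfying $(*)$.
\end{enumerate}
\end{Cor}

\begin{Cor}\label{c:undec}
Under $\CH$, the first order theories of the Rudin--Keisler order and of the Tukey order are undecidable, both on all ultrafilters on $\omega$ and on the P-points.
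\end{Cor}

The finite combinatorics rests on a Ramsey theorem of Evans, Hubi\v cka and Ne\v set\v ril \cite{EHN} for structures with partial functions. Using canonical partitions of lattice representations to control submodels is an idea from models of arithmetic; see Schmerl \cite{Sch}. Part (1) is proved with normed creatures, and the way Tukey reductions are destroyed there is taken from \cite{RS}. The new feature is that each creature carries its own finite semilattice. This semilattice need not embed into $L$, and it is changed by homomorphisms during the construction. Parts (2) and (3) use sequences of finite structures from a Ramsey class, as in \cite{DMT}. Our analysis of Tukey predecessors by a rank follows \cite{RT}.

We close with some conventions. Unless we say otherwise, ultrafilters are non-principal and live on countable sets. Semilattice means join-semilattice. The symbol $\subset$ allows equality, $\subset^*$ is inclusion modulo a finite set, and ``almost all'' means all but finitely many. The \emph{kernel} of a function $f$ is the relation $f(x)=f(y)$.

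\section{The first construction}

In this section we prove part (1) of the Main Theorem. The finite combinatorics is developed in enough generality to serve the next section as well. We start with the necessary conditions. The first assertion below is due to Blass \cite{Bl72}.

\begin{Lemma}\label{l:nec}
Let $\U$ be a P-point. Then every countable subset of $\Con(\U)$ has a lower bound, and $\Con(\U)$ is countably compact.
\end{Lemma}
\begin{proof}
Every constellation contains a finite-to-one function. Let finite-to-one functions $f_i$ and sets $X_k\in\U$ be given, for $i,k\in\omega$. Take $X'\in\U$ with $X'\subset^*X_k$ for all $k$. Choose $m_0<m_1<\cdots$ so that $X'\setminus m_k\subset X_k$, and $f_i(x)\ne f_i(y)$ whenever $i\le k$, $x<m_k$ and $y\ge m_{k+1}$. Put $\pi(x)=k$ for $x\in[m_k,m_{k+1})$, and let $X\in\U$ be a subset of $X'\setminus m_0$ on which $\pi$ has constant parity. On a cofinite part of $X$, the value of $f_i$ determines that of $\pi$. So $\pi\le_\U f_i$ for all $i$.

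Now let $\Sigma_0\subset\Sigma_1\subset\cdots$ be solvable finite systems whose parameters are represented by the $f_i$. Let $y^k$ represent the value of the variable $y$ in a solution of $\Sigma_k$; it is arbitrary if $y$ does not occur there. Choose $X_k\in\U$ on which the two sides of each equation of $\Sigma_k$ have the same kernel, and take $\pi$ and $X$ as above. Interpret $y$ by $x\mapsto(\pi(x),y^{\pi(x)}(x))$. The two sides of an equation of $\Sigma_k$ now have the same kernel on $X\cap\pi^{-1}(l)$ for all $l\ge k$, and both determine $\pi$ on a cofinite part of $X$. So the equation holds in $\Con(\U)$.
\end{proof}

We use two known facts about Tukey reductions. The first is from \cite{DT1} and the second from \cite{RS}.

\begin{Theorem}\label{t:tukey}
Suppose that $\U$ is a P-point and $\V\le_T\U$, both on $\omega$.
\begin{enumerate}
\item There is a continuous monotone $\phi:\mathcal P(\omega)\to\mathcal P(\omega)$ that maps $\U$ onto a base of $\V$. In particular $\phi(X)=\bigcup\{\phi(s):s\in[X]^{<\omega}\}$.
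\item There are $Q\subset[\omega]^{<\omega}$ and a finite-to-one $\psi:Q\to\omega$ such that for all $X\in\U$ and $Y\in\V$, some $s\in Q$ satisfies $s\subset X$ and $\psi(s)\in Y$.
\end{enumerate}
\end{Theorem}

The next definition describes a finite diagram of ultrafilters and Rudin--Keisler maps that we may wish to realize.

\begin{Def}
A \emph{diagram} is a finite category $\Lambda$ with the following properties. Its objects are called \emph{sorts}, composition is written from left to right, and $\Lambda_p$ is the set of arrows with domain $p$.
\begin{enumerate}
\item Put $v\le u$ if $v=uw$ for some $w$. Then $\le$ partially orders each $\Lambda_p$ as a semilattice.
\item Each $\Lambda_p$ is equipped with a linear order $\prec$, and $w\prec w'$ implies $uw\prec uw'$.
\end{enumerate}
A \emph{splitting} of $p$ is a pair $u,v\in\Lambda_p$ whose join is the identity of $p$.
\end{Def}

If $u:p\to q$, then $w\mapsto uw$ is an isomorphism of $\Lambda_q$ onto $\{v:v\le u\}$. So any $s,t\in\Lambda_p$ can be written as $wu,wv$, where $w=s\vee t$ and $(u,v)$ is a splitting.

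A finite semilattice $\Gamma$ with least element $0$ gives a diagram. Its sorts are the elements of $\Gamma\setminus\{0\}$, and there is one arrow $p\to q$ when $q\le p$. Arrows are compared under $\prec$ by a fixed linear order of their codomains.

\begin{Def}\label{d:structure}
Let $X$ be a finite linearly ordered set, partitioned into sets $X_p$, on which $\Lambda$ acts: each $u:p\to q$ gives a map $x\mapsto xu$ from $X_p$ to $X_q$, respecting identities and composition. A set $Y\subset X$ is \emph{closed} if it is closed under the action, and $x\in Y$ whenever $xu,xv\in Y$ for some splitting $(u,v)$. We call $X$ a \emph{structure} if:
\begin{enumerate}
\item for each splitting $(u,v)$ of $p$, the map $x\mapsto(xu,xv)$ is one-to-one on $X_p$;
\item for each $x\in X_p$, the map $u\mapsto xu$ is strictly increasing on $(\Lambda_p,\prec)$ and has closed range.
\end{enumerate}
An \emph{embedding} is an isomorphism onto a closed subset, and a \emph{copy} is the range of an embedding.
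\end{Def}

The set $\Lambda_p$ is itself a structure, denoted $\langle p\rangle$. Its closed subsets are $\emptyset$ and the sets $\{v:v\le u\}$. Embeddings of $\langle p\rangle$ into $X$ correspond to elements of $X_p$.

Suppose that structures $B_1$ and $B_2$ meet in a common closed substructure $A$. Their union, with any linear order extending both orders, is called a \emph{free amalgam} over $A$. A subset of it is closed exactly when its traces on $B_1$ and $B_2$ are closed. A free amalgam is a structure. Indeed, if $x\in B_1$ and $y\in B_2$ have the same images under a splitting, then these images lie in $A$. Hence $x,y\in A$, and so $x=y$.

We will apply the following theorem from \cite{EHN}. In it, substructures are closed under the partial functions, and in a free amalgam each relation and each function is the union of those of the two factors.

\begin{Theorem}[Evans, Hubi\v cka and Ne\v set\v ril]\label{t:ehn}
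Let $\mathcal K$ be a class of finite structures in a language of relations and partial functions. Suppose that $\mathcal K$ is closed under isomorphisms, substructures and free amalgams. Then the linearly ordered members of $\mathcal K$ have the Ramsey property: for any two of them, $A$ and $B$, and any $k$, there is a third, $C$, such that every $k$-coloring of the copies of $A$ in $C$ is constant within some copy of $B$.
\end{Theorem}

It follows that the structures over a fixed diagram have the Ramsey property. To see this, let $\mathcal K$ be defined as in Definition \ref{d:structure}, but without the order and with ``one-to-one'' in place of ``strictly increasing''. Use a predicate for each sort, a partial function for each arrow, and the partial function $(xu,xv)\mapsto x$ for each splitting. Given structures $A$ and $B$, take $C$ from Theorem \ref{t:ehn}. The union of the copies of $B$ in $C$ is a structure in our sense, and it has the same partition property.

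The next lemma is the finite core of the paper. The reduction to invariant relations in its proof is a standard one; compare \cite{BPT}.

\begin{Lemma}\label{l:canon}
For all structures $A$ and $B$ there is a structure $C$ such that, for every function $h$ on the embeddings of $A$ into $C$, each of the following holds for some copy $B'$ of $B$ in $C$. Here $e,e'$ range over the embeddings of $A$ into $B'$.
\begin{enumerate}
\item If $h$ has at most two values, then $h(e)$ does not depend on $e$.
\item If $h(e)\in B'$, then $h(e)\in e[A]$.
\item There is a closed $A_0\subset A$ such that $h(e)=h(e')$ if and only if $e\res A_0=e'\res A_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By taking a disjoint union, we may treat the three statements separately. The first is the Ramsey property.

For (2), let $D$ contain a copy of $B$ and, for each embedding $e:A\to B$, a free amalgam of two copies of $B$ over $e[A]$. Color an embedding $i:B\to C$ by the set $\{(e,y):h(i\circ e)=i(y)\}$. For suitable $C$ this coloring is constant within a copy of $D$. If $(e,y)$ belongs to the constant color, then the amalgam over $e[A]$ shows that $y\in e[A]$.

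For (3), let $M$ be the Fra\"iss\'e limit of the structures. Thus $M$ is the union of a chain of finite closed substructures $M_k$, and every embedding into $M$ of a closed part of a structure extends to that structure. The \emph{type} of a pair $e,e'$ of embeddings of $A$ is the isomorphism type of $(D,e,e')$, where $D$ is the closure of $e[A]\cup e'[A]$.

Suppose that no $M_k$ is as required. By K\"onig's lemma there is an equivalence relation on the embeddings of $A$ into $M$ that does not have the form in (3) on any copy of $B$. By repeated use of the Ramsey property, each $M_k$ has an embedding into $M$ along which the pullback of this relation depends only on types. By K\"onig's lemma again, there is a relation $\sim$ that depends only on types and still does not have the form in (3) on any copy of $B$. We get a contradiction by showing that $\sim$ has that form on all of $M$.

Let $A_1\subset A$ be closed. Call $(e,e')$ an \emph{$A_1$-shift} if $e$ and $e'$ agree on $A_1$, their ranges meet only in $e[A_1]$, the union of their ranges is closed, and $e(x)$ and $e'(x)$ are adjacent in this union for each $x\notin A_1$. The type of an $A_1$-shift is determined by the set of $x$ with $e(x)<e'(x)$.

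First, if $e\sim e'$ and $A_1=e^{-1}(e'[A])$, then $\sim$ holds of every $A_1$-shift. Indeed, let $D$ be the closure of $e[A]\cup e'[A]$, and amalgamate $D$ freely with a duplicate over $e'[A]$. Put each new element next to its original, on whichever side we please. Embed the amalgam into $M$ over $D$, and let $e''$ be the duplicate of $e$. Then $e''\sim e'\sim e$, and $(e,e'')$ is an $A_1$-shift of any prescribed type.

Second, if $\sim$ holds of every $A_1$-shift, then it holds of any $e,e'$ that agree on $A_1$. Identify the order of the closure $D$ of their ranges with a set of reals. Interpolate linearly between $e$ and $e'$ in small steps, and perturb the intermediate maps on $A\setminus A_1$ so that their values there are distinct and outside $D$. This gives increasing maps $t_1,\dots,t_m:A\to\mathbb R$, with $m\ge1$, that agree with $e$ on $A_1$. Amalgamate $D$ freely with $m$ copies of $A$ over $e[A_1]$, order the result by means of the $t_i$, and embed it into $M$ over $D$. If the steps are small enough, we obtain a chain of $A_1$-shifts from $e$ to $e'$.

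Now let $A_0$ be a closed set of least size such that agreement on $A_0$ implies $\sim$. Suppose $e\sim e'$. By free amalgamation, choose $e_1$ that agrees with $e$ on $A_0$ and whose other values avoid $e'[A]$. Then choose $e_1'$ that agrees with $e'$ on $A_0$ and whose other values avoid $e_1[A]$. We have $e_1\sim e_1'$ and
\[
e_1^{-1}(e_1'[A])=\{x\in A_0:e(x)\in e'[A_0]\}.
\]
By the last two paragraphs and the minimality of $A_0$, this set is $A_0$. So $e[A_0]=e'[A_0]$. As both maps are increasing, $e\res A_0=e'\res A_0$.
\end{proof}

For the rest of this section semilattices have $0$ and $1$, and homomorphisms and subsemilattices respect these constants.

\begin{Def}
Let $\Gamma$ be a finite semilattice. A \emph{$\Gamma$-creature} is a non-empty finite set $X$ with equivalence relations $E_a$, for $a\in\Gamma$, such that $E_0=X^2$, $E_1$ is equality, and $E_{a\vee b}=E_a\cap E_b$.
\end{Def}

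Non-empty subsets and finite products of $\Gamma$-creatures are $\Gamma$-creatures, and a product contains an isomorphic copy of each factor.

\begin{Def}\label{d:norm}
We define $\nor(X)\ge k$ by induction on $k$, for all $\Gamma$ at once. It always holds when $k=0$. A $\Gamma$-creature $X$ has $\nor(X)\ge k+1$ if the following hold.
\begin{enumerate}
\item[(a)] If $X=X^0\cup X^1$, then some $Y$ with $\nor(Y)\ge k$ is contained in $X^0$ or in $X^1$.
\item[(b)] Every equivalence relation on $X$ agrees with some $E_a$ on some $Y\subset X$ with $\nor(Y)\ge k$.
\item[(c)] Let $a\not\le b$, and let $H$ assign to each set of $E_b$-classes a set of at most $k$ many $E_a$-classes. Then there is $Y\subset X$ with $\nor(Y)\ge k$ such that, whenever all classes in $t$ meet $Y$, no class in $H(t)$ meets $Y$.
\item[(d)] Let $r:\Gamma\to\Gamma'$ be a homomorphism, where $|\Gamma'|\le k|\Gamma|$. Then there is a $\Gamma'$-creature $(Y,E')$ of norm at least $k$ such that $Y\subset X$ and $E'_{r(a)}=E_a\cap Y^2$ for all $a\in\Gamma$.
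\end{enumerate}
\end{Def}

Each clause passes from a creature to any larger one. By (a), it follows that $\nor(X)\ge k+1$ implies $\nor(X)\ge k$. Clause (a) will produce an ultrafilter and (c) will destroy Tukey reductions. Clauses (b) and (d) together will force every function into one of the intended constellations.

\begin{Lemma}\label{l:norm}
For all $\Gamma$ and $k$ there is a $\Gamma$-creature of norm at least $k$.
\end{Lemma}
\begin{proof}
We use induction on $k$. If $|\Gamma|=1$, a single point works. Otherwise let $B$ be a $\Gamma$-creature with $\nor(B)\ge k$. By taking a product, it suffices to satisfy each of the finitely many instances of the clauses separately.

The disjoint union of the quotients $B/E_a$, for $a\ne0$, is a structure over the diagram of $\Gamma$ when it is ordered first by sort. Conversely, the elements of sort $1$ in a structure form a $\Gamma$-creature, if there are any. So Lemma \ref{l:canon} with $A=\langle1\rangle$ gives (a) and (b).

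For (c), let $N$ be a set of size greater than $k2^{|B|}$. On $N$ let $E_c=N^2$ if $c\le b$, and let $E_c$ be equality otherwise. In $B\times N$ the sets $B\times\{i\}$ all meet the same $E_b$-classes, while no $E_a$-class meets two of them. Hence one of them is as required.

For (d), take a $\Gamma'$-creature of norm at least $k$ and put $E_a=E'_{r(a)}$.
\end{proof}

Fix a countably compact semilattice $L$ of size at most $\cc$. We now define the approximations to our ultrafilter. In them, clause (4) takes the place of an embedding of $\Gamma_n$ into $L$.

\begin{Def}\label{d:cond}
A \emph{condition} $p$ consists of a countable subsemilattice $L_p\subset L$, finite semilattices $\Gamma_n$, pairwise disjoint $\Gamma_n$-creatures $X_n\subset\omega$, and, for each $a\in L_p$, elements $a_n\in\Gamma_n$ and a function $f_a:\omega\to\omega$. We require:
\begin{enumerate}
\item for each $k$, $\nor(X_n)\ge k$ for almost all $n$;
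\item for all $a,b\in L_p$ and almost all $n$, we have $(a\vee b)_n=a_n\vee b_n$, $0_n=0$ and $1_n=1$;
\item for each $a\in L_p$ there is $n_0$ such that, on $\bigcup_{n\ge n_0}X_n$, $f_a(x)=f_a(y)$ if and only if $x$ and $y$ lie in the same $X_n$ and $x\mathrel{E_{a_n}}y$;
\item if a finite system of equations with parameters in $L_p$ is solvable in $\Gamma_n$ for infinitely many $n$, reading $a$ as $a_n$, then it is solvable in $L$.
\end{enumerate}
Put $X(p)=\bigcup_nX_n$. We write $q\le p$ if $L_q\supset L_p$, $X(q)\subset^*X(p)$, and $q$ has the same function $f_a$ as $p$ for each $a\in L_p$.
\end{Def}

By Lemma \ref{l:norm} there is a condition with $L_p=\Gamma_n=\{0,1\}$. We can extend a condition by passing to a subsequence and shrinking the $X_n$, provided that the norms still tend to infinity.

\begin{Lemma}\label{l:limit}
Every sequence $p_0\ge p_1\ge\cdots$ has a lower bound.
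\end{Lemma}
\begin{proof}
Let $L_q=\bigcup_jL_{p_j}$. Clauses (1), (2) and (4) consist of countably many requirements, each to be met by almost all creatures. For (4), there is one requirement for each system that is unsolvable in $L$. Clause (3) asks, for each $a$, that on almost all creatures $f_a$ have the right kernel and take no value that it takes on the earlier ones. Enumerate all these requirements. Take the $j$-th creature of $q$, with its semilattice and its elements $a_n$, from $p_j$. Choose it so far out that it lies in $X(p_i)$ for all $i\le j$, misses the earlier creatures, and meets those of the first $j$ requirements that mention only elements of $L_{p_j}$.
\end{proof}

By clause (b), a function can be made to agree on $X_n$ with an element $\mu_n$ of $\Gamma_n$, but this element varies with $n$. The next lemma replaces the whole sequence by one element of $L$. It is the only place where the compactness of $L$ is used.

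\begin{Lemma}\label{l:push}
Let $p$ be a condition, let $\mu_n\in\Gamma_n$ for $n\in\omega$, and let $b\in L$. There are $q\le p$ with $b\in L_q$, an element $\lambda\in L_q$, and $n_0<n_1<\cdots$ with the following property. The $j$-th creature of $q$ is a subset of $X_{n_j}$, and for almost all $j$ the kernel of $f_\lambda$ agrees on it with $E_{\mu_{n_j}}$.
\end{Lemma}
\begin{proof}
Let $I=L_p\cup\{\star\}$, where $\star$ is a new symbol, and put $\star_n=\mu_n$. Pass to a subsequence on which each finite system with parameters in $I$ is solvable in $\Gamma_n$ either for almost all $n$ or for only finitely many $n$. Take the union of all systems of the first kind, with their variables renamed apart, and regard $\star$ as one more variable. By Definition \ref{d:cond}(4), each finite part of this union is solvable in $L$. So the union has a solution. Let $\lambda$ be the value of $\star$ in it. Put $\ell(\star)=\lambda$, and $\ell(a)=a$ for $a\in L_p$. Then:
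\begin{enumerate}
\item[$(\dagger)$] a finite system with parameters in $I$ that is solvable in infinitely many $\Gamma_n$ is solvable in $L$, reading $i$ as $\ell(i)$.
\end{enumerate}

Let $L_q$ be generated by $L_p\cup\{\lambda,b\}$. Consider a finite $J\subset I$ containing $0$ and $1$, and a finite subsemilattice $\Delta\subset L_q$ containing $\ell[J]$. Let $\Gamma_n'$ be the quotient of $\Gamma_n\times\Delta$ by the congruence generated by the pairs
\[
(i_n,0)\approx(0,\ell(i))\qquad(i\in J).
\]
There are homomorphisms into $\Gamma_n'$ given by $r_n(s)=[(s,0)]$ on $\Gamma_n$ and by $d\mapsto[(0,d)]$ on $\Delta$.

We claim that if a finite system $\Sigma$ with parameters in $\Delta$ is solvable in infinitely many $\Gamma'_n$, then it is solvable in $L$. Recall how the congruence generated by pairs $(c,d)$ in a finite semilattice is computed. Starting from an element $z$, replace $z$ by $z\vee c\vee d$ whenever $c\le z$ or $d\le z$. Two elements are congruent exactly when they lead to the same final result. This computation stays inside any subsemilattice that contains $z$ and the pairs.

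For each relevant $n$, represent a solution of $\Sigma$ by elements of $\Gamma_n\times\Delta$. Let $G_n\subset\Gamma_n$ be generated by their first coordinates and by the $i_n$ for $i\in J$. By the preceding remark, $\Sigma$ is solved in the corresponding quotient of $G_n\times\Delta$. The $G_n$ have bounded size, so infinitely many of the $(G_n,\langle i_n:i\in J\rangle)$ are isomorphic. Apply $(\dagger)$ to their common table of joins. For one such $n$ we obtain a homomorphism $\varphi:G_n\to L$ with $\varphi(i_n)=\ell(i)$ for $i\in J$. The map $(s,d)\mapsto\varphi(s)\vee d$ identifies the generating pairs and sends $(0,d)$ to $d$. So it takes the solution of $\Sigma$ to a solution in $L$. This proves the claim.

Now choose increasing sequences $J_j$ and $\Delta_j$ as above, with unions $I$ and $L_q$. Enumerate the finite systems over $L_q$ that are unsolvable in $L$. Put $k_j=\max(j,|\Delta_j|)$. By the claim, we can choose increasing $n_j$ so that $\nor(X_{n_j})\ge k_j+1$, and so that those of the first $j$ systems whose parameters lie in $\Delta_j$ are unsolvable in the semilattice $\Gamma'_{n_j}$ formed from $J_j$ and $\Delta_j$. Apply Definition \ref{d:norm}(d) to $r_{n_j}$. This gives a $\Gamma'_{n_j}$-creature inside $X_{n_j}$, which will be the $j$-th creature of $q$. On it, interpret $a\in\Delta_j$ as $[(0,a)]$.

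For $i\in J_j$, the interpretation of $\ell(i)$ is $r_{n_j}(i_{n_j})$. So the old functions $f_a$ still satisfy Definition \ref{d:cond}(3), and the relation attached to $\lambda$ is eventually the restriction of $E_{\mu_{n_j}}$. For $a\in L_q\setminus L_p$, define $f_a$ so that Definition \ref{d:cond}(3) holds.
\end{proof}

\begin{Lemma}\label{l:kill}
Let $p$ be a condition and let $a,b\in L_p$ with $a\not\le b$. Let $Q\subset[\omega]^{<\omega}$ and let $\psi:Q\to\omega$ be finite-to-one. There is $q\le p$ such that no $s\in Q$ satisfies both $s\subset f_b[X(q)]$ and $\psi(s)\in f_a[X(q)]$.
\end{Lemma}
\begin{proof}
By Definition \ref{d:cond}(4), $a_n\not\le b_n$ for almost all $n$. After dropping finitely many creatures, we may assume this for all $n$, and we may identify the classes of $E_{a_n}$ and $E_{b_n}$ with values of $f_a$ and $f_b$.

Suppose that the first $j$ creatures of $q$ have been chosen. Let $S$ and $T$ be the sets of values of $f_b$ and $f_a$ on them. Choose a later $X_n$ of norm greater than $\max(j,2^{|S|})$ such that $f_b[X_n]$ meets no member of the finite set $\psi^{-1}(T)$. For $t\subset f_b[X_n]$ put
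\[
H(t)=f_a[X_n]\cap\{\psi(s\cup t):s\subset S,\ s\cup t\in Q\},
\]
and let the next creature be given by Definition \ref{d:norm}(c).

Suppose that $s\in Q$ is contained in $f_b[X(q)]$ and that $\psi(s)$ is a value of $f_a$ on the $j$-th creature. By the later choices of $n$, the set $s$ contains no value of $f_b$ on a later creature. This contradicts the choice of the $j$-th creature.
\end{proof}

\begin{Theorem}\label{t:first}
Assume $\CH$. There are a P-point $\U$ and functions $f_a$, for $a\in L$, such that $a\mapsto[f_a]$ is an isomorphism of $L$ onto $\Con(\U)$, and $f_a(\U)\le_Tf_b(\U)$ only if $a\le b$.
\end{Theorem}
\begin{proof}
Build a decreasing sequence $\langle p_\alpha:\alpha<\omega_1\rangle$, using Lemma \ref{l:limit} at limits. By $\CH$, we can carry out all of the following tasks at successor steps.
\begin{enumerate}
\item Put a given $b\in L$ into $L_p$. Use Lemma \ref{l:push}.
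\item Make $X(p)$ either contained in or disjoint from a given set. Use Definition \ref{d:norm}(a).
\item Make a given finite-to-one $h$ have the same kernel as some $f_\lambda$ on a cofinite part of $X(p)$. First pass to a subsequence on which the sets $h[X_n]$ are pairwise disjoint. Then use Definition \ref{d:norm}(b), followed by Lemma \ref{l:push}.
\item Apply Lemma \ref{l:kill} to given $a\not\le b$, $Q$ and $\psi$.
\end{enumerate}
The sets $X(p_\alpha)$ and the cofinite sets generate a P-point $\U$. The map $a\mapsto[f_a]$ preserves joins by Definition \ref{d:cond}, and it is onto $\Con(\U)$ by (3). If $a\not\le b$, then $f_a(\U)\not\le_Tf_b(\U)$ by (4) and Theorem \ref{t:tukey}(2). In particular $f_a\not\le_\U f_b$.
\end{proof}

Lemma \ref{l:nec} and Theorem \ref{t:first} give part (1) of the Main Theorem.

\begin{proof}[Proof of Corollary \ref{c:examples}]
The algebra $\mathcal P(\omega)/\mathrm{FIN}$ is $\aleph_1$-saturated, hence countably compact. Let $L$ be a complete lattice satisfying $(*)$, and let $\Sigma_0\subset\Sigma_1\subset\cdots$ be solvable finite systems. A join of solutions is a solution, so each $\Sigma_k$ has a largest solution. These solutions decrease with $k$, and by $(*)$ their infimum solves every $\Sigma_k$. So $L$ is countably compact.

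Conversely, suppose that $L=\Con(\U)$ is countable, where $\U$ is a P-point. By Lemma \ref{l:nec} it has a least element and is countably compact. A set $A\subset L$ has a supremum, because the inequalities $a\le x\le b$, for $a\in A$ and upper bounds $b$ of $A$, are finitely solvable. If the $b_n$ decrease and $d\le a\vee b_n$ for all $n$, then the inequalities $x\le b_n$ and $d\le a\vee x$ are finitely solvable. Hence $d\le a\vee\bigwedge_nb_n$, which gives $(*)$.
\end{proof}

\section{The second construction}

We prove parts (2) and (3) of the Main Theorem together. Fix a partial order $P$ of size at most $\cc$ with least element $0$, and a linear order $\lhd$ that extends it. We consider two cases. In each of them we specify a directed family $\FF$ of finite subsets of $P\setminus\{0\}$, and for each $F\in\FF$ a diagram whose set of sorts is $F$.

\emph{Case I: $P$ is well-founded.} Let $\FF$ consist of all finite subsets of $P\setminus\{0\}$. The arrows from $p$ to $q$ are the \emph{paths}, that is, the strictly decreasing sequences in $F$ that start at $p$ and end at $q$. The join of two paths from $p$ is their longest common initial segment. The order $\prec$ is lexicographic with respect to $\lhd$, with initial segments first.

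\emph{Case II: $P$ is a semilattice in which every element has finitely many predecessors.} Let $\FF$ consist of the intervals $(0,a]$, each with the diagram of the semilattice $[0,a]$. Arrows are ordered by applying $\lhd$ to their codomains.

In Case I different paths with the same endpoints will be different constellations that give the same ultrafilter. This is how we obtain orders that are not semilattices.

If $F\subset F'$ and $X$ is an $F'$-structure, let $X|F$ be the $F$-structure obtained by keeping only the sorts and arrows of $F$. In Case II every $F$-structure is also an $F'$-structure. In Case I we need a lemma.

\begin{Lemma}\label{l:free}
In Case I, let $F\subset F'$ and let $X$ be an $F$-structure. For a path $s$ in $F'$ that starts in $F$, let $s_0$ be its longest initial segment in $F$. There is an $F'$-structure $X^+$ such that $X$ is a closed substructure of $X^+|F$, and for $x,y\in X$ we have $xs=ys$ if and only if $xs_0=ys_0$.
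\end{Lemma}
\begin{proof}
Add a new element $(x,t)$ for each $x\in X_p$ and each path $t$ from $p$ whose second term lies outside $F$. Its sort is the last term of $t$. Put $(x,t)w=(x,tw)$. If $s=s_0t$ and $s\ne s_0$, put $xs=(xs_0,t)$. The last assertion is clear. The set $X$ is closed in $X^+|F$ because all images of new elements are new.

Note that if $(u,v)$ is a splitting of a sort in $F$, then so is $(u_0,v_0)$. This gives Definition \ref{d:structure}(1) for two old elements. If $y=(x,t)$ is new, then $y$ is the only element that $u$ sends to $(x,tu)$. So Definition \ref{d:structure}(1) holds.

Next, suppose that $(u,v)$ is a splitting and that $yu$ and $yv$ are images of $z$. We show that $y$ is an image of $z$. If $z$ and $y$ are old, then $yu_0$ and $yv_0$ are images of $z$ in $X$, and hence so is $y$. If $z$ is old and $y=(x,t)$, then $x$ is an image of $z$, and hence so is $y$. If $z=(x,t)$ and $y$ is new, then $y=(x,t')$, where $t'u$ and $t'v$ both extend $t$. So $t'$ extends $t$. Finally, if $z=(x,t)$ and $y$ is old, then $yu_0=x=yv_0$. So $u_0=v_0$, and both $u$ and $v$ extend $u_0t$, which is impossible.

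It remains to order $X^+$. For a path $s$ that starts in $F$, let $s^-$ be the last path in $F$ that is $\preceq s$. Place $(x,t)$ directly after the old element $xt^-$. Order the new elements placed after the same old element first by the sort of $x$ under $\lhd$, then by $x$, and then by $t$. The images of a new element are clearly in the right order.

Let $z$ be old and $s\prec s'$. The element $zs$ either equals $zs^-$ or is placed directly after it, and likewise for $s'$. So we need only consider the case where $s^-=s'^-$ and neither path lies in $F$. Then $s_0$ and $s_0'$ are both initial segments of $s^-$. If they are equal, we are done. If $s_0'$ properly extended $s_0$, then $s^-\prec s$ would give $s'\prec s$. So $s_0$ properly extends $s_0'$. Then $zs_0$ has smaller sort than $zs_0'$, and $zs<zs'$.
\end{proof}

For $p\ne0$ let $\Omega_p=\{p\}\times\omega\times\omega$, and call $n$ the \emph{index} of $(p,n,i)$. The ultrafilter attached to $p$ will live on $\Omega_p$. The one attached to $0$ will live on the set $\Omega_0=\omega$ of indices.

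\begin{Def}
A \emph{block sequence} $c$ consists of a countable set $S$ that is the union of a directed subfamily of $\FF$, an infinite set $N\subset\omega$, and for each $n\in N$ an $F_n$-structure $B_n$, where $F_n\in\FF$ and $F_n\subset S$. We require:
\begin{enumerate}
\item the elements of sort $p$ in $B_n$ are members of $\Omega_p$ with index $n$;
\item if $F\in\FF$, $F\subset S$ and $B$ is an $F$-structure, then for almost all $n\in N$ we have $F\subset F_n$ and $B$ embeds into $B_n|F$.
\end{enumerate}
We write $c'\le c$ if $S'\supset S$, $N'\subset^*N$, and for each $F\in\FF$ with $F\subset S$, $B_n'|F$ is a closed substructure of $B_n|F$ for almost all $n\in N'$.
\end{Def}

By Lemma \ref{l:free} and disjoint unions, for each such $S$ there is a sequence $(F^j,D^j)$ in which the $F^j$ increase to $S$, $D^j$ is an $F^j$-structure, and every $F$-structure with $F\subset S$ embeds into $D^j|F$ for almost all $j$. Call such a sequence \emph{universal}. In particular block sequences exist, and we can extend one by choosing copies of the $D^j$ in distinct blocks.

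We can also enlarge $S$ to any $S'$. Take a universal sequence for $S'$, embed the structures $D^j|(F^j\cap S)$ into distinct blocks, and add the elements of the new sorts. Finally, a sequence $c_0\ge c_1\ge\cdots$ has a lower bound. Take a universal sequence for $\bigcup_jS_j$ with $F^j\subset S_j$. Then choose a copy of $D^j$ in a block of $c_j$, so far out that for each $i\le j$ its reduct to $F^j\cap S_i$ is closed in the reduct of the corresponding block of $c_i$.

\begin{Def}
In Case I, a \emph{pattern} is the empty structure or a one-element $\{p\}$-structure. In Case II, it is any $F$-structure with $F\in\FF$. If the $F$-structure $A$ is a pattern, let $[c]_A$ be the set of pairs $(n,e)$ such that $n\in N$, $F\subset F_n$, and $e$ embeds $A$ into $B_n|F$.
\end{Def}

All the sets $[c]_A$ lie in one countable set $\Omega_A$, namely the set of pairs $(n,e)$ where $e$ is a sort-preserving map from $A$ to elements with index $n$. For $F'\supset F$, embeddings of $A$ into $X|F$ correspond to embeddings of a fixed $F'$-structure into $X$. That structure is $\langle p\rangle$ for a one-element pattern in Case I, and $A$ itself otherwise. So Lemma \ref{l:canon} applies to patterns.

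\begin{Lemma}\label{l:recursion}
Assume $\CH$. There is a decreasing sequence $\langle c_\alpha:\alpha<\omega_1\rangle$ such that for each pattern $A$, the sets $[c_\alpha]_A$ for large $\alpha$ generate, with the cofinite sets, a P-point $\U_A$. Write $\U_0$ and $\U_p$ for the resulting P-points on $\Omega_0$ and $\Omega_p$. The following hold.
\begin{enumerate}
\item In Case II, every finite-to-one function on $\Omega_A$ is in the constellation of $(n,e)\mapsto(n,e\res A_0)$ for some closed $A_0\subset A$. In Case I, every finite-to-one function on $\Omega_p$ is in the constellation of the index map or of $x\mapsto xu$ for some path $u$.
\item If $q\ne0$ and $\U_q\le_{RK}\U_A$, then $A$ has an element whose sort is at least $q$.
\item In Case II, let $a\in P$, and let $g$ assign a natural number to each pair $(s,A)$, where $s\subset\Omega_a$ is finite and $A$ is an isomorphism type of $(0,a]$-structures. Then for cofinally many $\alpha$, every block $B_n$ of $c_\alpha$ satisfies $n>g(s,B_n|(0,a])$ for all sets $s$ of elements of sort $a$ from the earlier blocks.
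\end{enumerate}
In \textup{(3)} and below, $n$ counts as the only element of sort $0$ in the block $B_n$.
\end{Lemma}
\begin{proof}
There are $\aleph_1$ tasks, each of which we list cofinally often. It suffices to show that each task can be achieved by extending a given $c$, after $S$ has been enlarged as needed. Fix a universal sequence $(F^j,D^j)$.

A subset of $\Omega_A$ is decided by applying Lemma \ref{l:canon}(1) to each $D^j$ and passing to a subsequence. So $\U_A$ will be an ultrafilter generated by a $\subset^*$-decreasing $\omega_1$-sequence, hence a P-point. For (3), choose each copy of $D^j$ far enough out.

For (2), suppose that $A$ has no element of sort at least $q$, and let $h:\Omega_A\to\Omega_q$ be finite-to-one. Choose the copies of the $D^j$ by Lemma \ref{l:canon}(2). Take them so far apart that $h$ sends no pair $(n,e)$ from one chosen block to an element of another. Then the image of $[c']_A$ under $h$ misses all blocks of the new sequence $c'$. So $h(\U_A)\ne\U_q$. Since $\U_A$ is a P-point, it suffices to treat finite-to-one $h$.

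For (1), let $h$ be finite-to-one. Choose the copies of the $D^j$ by Lemma \ref{l:canon}(3), so far apart that $h$ takes disjoint sets of values on them. In Case II, pass to a subsequence on which $A_0$ is constant. The same argument handles $p=0$ in Case I.

For $p\ne0$ in Case I, we may assume that for each $i\le j$ the structure $D^j$ contains a copy of the $F^j$-structure $(D^i)^+$ of Lemma \ref{l:free}. On the $j$-th copy, $h$ is constant or has the kernel of a path $u_j$ from $p$. We are done if the same alternative, with the same path, occurs infinitely often. Otherwise the initial segments of the $u_j$ form an infinite tree. It has no infinite branch, since $P$ is well-founded. So there is a path $u$ such that infinitely many of the $u_j$ extend $u$ with pairwise distinct next terms $q_j$. For each $i$ such that $u$ lies in $F^i$, choose a new such $j\ge i$ with $q_j\notin F^i$. By Lemma \ref{l:free}, the $j$-th block contains a copy of $D^i$ on which $u_j$ and $u$ have the same kernel. These copies form the required extension.
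\end{proof}

\begin{Theorem}\label{t:rk}
In both cases $p\mapsto\U_p$ is an isomorphism of $P$ onto an initial segment of the Rudin--Keisler order.
\end{Theorem}
\begin{proof}
Each arrow from $p$ to $q$ maps $\U_p$ to $\U_q$, and the index map sends $\U_p$ to $\U_0$. By Lemma \ref{l:recursion}(1), every ultrafilter below $\U_p$ is isomorphic to some $\U_q$ with $q\le p$. By Lemma \ref{l:recursion}(2), $\U_q\le_{RK}\U_p$ only if $q\le p$.
\end{proof}

This gives the sufficiency in part (2) of the Main Theorem. For necessity, note that $\RK(\U)$ has size at most $\cc$ and a greatest element. By Lemma \ref{l:nec} it is directed downward, so if it is well-founded, it has a least element.

From now on we work in Case II. The closure requirement in Definition \ref{d:structure} makes joins in $P$ into joins in the Tukey order.

\begin{Lemma}\label{l:joins}
Each $\U_a$ is rapid and satisfies $\U_a^\omega\equiv_T\U_a$. Moreover $\U_{a\vee b}\equiv_T\U_a\times\U_b$. If $a$ is the join of the sorts that occur in a pattern $A$, then $\U_A\equiv_T\U_a$.
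\end{Lemma}
\begin{proof}
Identify $\Omega_a$ with $\omega$, and let $f\in\omega^\omega$ be increasing. Choose $g(s,A)$ so that all elements of $\Omega_a$ with larger index lie above $f(|s|+|A|+1)$. Lemma \ref{l:recursion}(3) gives a member of $\U_a$ whose enumeration dominates $f$. So $\U_a$ is rapid, and $\omega^\omega\le_T\U_a$. Since $\U_a$ is a P-point, the map $(X,f)\mapsto\langle X\setminus f(n):n\in\omega\rangle$ from $\U_a\times\omega^\omega$ to $\U_a^\omega$ is monotone and cofinal.

Now let $a,b\ne0$, and let $u,v$ be the arrows from $a\vee b$ to $a$ and $b$, computed in a fixed $c_\alpha$. The map $(X,Y)\mapsto\{x:xu\in X,\ xv\in Y\}$ from $\U_a\times\U_b$ to $\U_{a\vee b}$ is monotone. It is cofinal because $(u,v)$ is a splitting and almost all blocks of any later $c_\beta$ are closed in those of $c_\alpha$. The reverse reduction, and the case where $a$ or $b$ is $0$, follow from Theorem \ref{t:rk}.

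Finally, the maps $(n,e)\mapsto n$ and $(n,e)\mapsto e(x)$ send $\U_A$ to $\U_0$ and to $\U_p$, where $p$ is the sort of $x$. Conversely, given sets in these ultrafilters, take those $(n,e)\in[c_\alpha]_A$ for which $n$ and all the values of $e$ lie in the given sets. This defines a monotone cofinal map into $\U_A$.
\end{proof}

\begin{Lemma}\label{l:below}
Suppose $\Z\le_T\U_a$. Then $\Z\equiv_T\U_b$ for some $b\le a$. If $\Z$ is a P-point, it is isomorphic to $\U_A$ for some $(0,a]$-structure $A$.
\end{Lemma}
\begin{proof}
In this proof all patterns are $(0,a]$-structures. Take $\phi$ from Theorem \ref{t:tukey}(1), with $\Omega_a$ in place of $\omega$ in its domain. For $d=(n,e)\in\Omega_A$, let $\bar d$ be the set of values of $e$ that have sort $a$; if $a=0$, let $\bar d=\{n\}$.

We assign ranks to finite sets $s\subset\Omega_a$. A set $s$ has rank $0$ if $\phi(s)\ne\emptyset$. It has rank at most $\xi>0$ if it has rank $0$, or if there is a pattern $A$ such that $s\cup\bar d$ has rank less than $\xi$ for $\U_A$-most $d$.

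We claim that $\emptyset$ has a rank. If $s$ has no rank, then for each $A$ the set of $d$ for which $s\cup\bar d$ has no rank belongs to $\U_A$. There are countably many pairs $(s,A)$. So there are $\alpha$ and $g$ such that, whenever $s$ has no rank, $d=(n,e)\in[c_\alpha]_A$ and $n>g(s,A)$, the set $s\cup\bar d$ has no rank. Take $\beta>\alpha$ as in Lemma \ref{l:recursion}(3) for $g$. Drop finitely many blocks of $c_\beta$, so that the $(0,a]$-reducts of the others are closed in those of $c_\alpha$. Let $X\in\U_a$ be the set of elements of sort $a$ in the remaining blocks. If $\emptyset$ had no rank, then by induction the part of $X$ in the first $j$ blocks would have no rank, for every $j$. This would give $\phi(X)=\emptyset$, which is impossible.

For each ranked $s$ define a possibly principal ultrafilter $\Z_s$. If $s$ has rank $0$, it is the principal ultrafilter at $\min\phi(s)$. Otherwise choose $A$ witnessing the rank, and let $\Z_s$ be the $\U_A$-limit of the $\Z_{s\cup\bar d}$. If $X\in\U_a$, then $\bar d\subset X$ for $\U_A$-most $d$. So induction on rank gives $\phi(s\cup X)\in\Z_s$. Hence $\Z_\emptyset=\Z$.

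We show by induction on rank that each non-principal $\Z_s$ satisfies the conclusion of the lemma. If $d\mapsto\Z_{s\cup\bar d}$ is constant on a member of $\U_A$, the inductive hypothesis applies. Otherwise Lemma \ref{l:recursion}(1) shows that $\Z_s$ is the $\V$-limit of pairwise distinct ultrafilters $\Z^i$, where $\V=\U_{A_0}$ for some closed $A_0\subset A$, and each $\Z^i$ comes from a set of smaller rank.

We may assume that $\Z^i\ne\Z_s$ for all $i$. Choose $Y_i\in\Z^i\setminus\Z_s$. Since $\V$ is a P-point, after restricting to a member of $\V$ each $Y_i$ belongs to only finitely many $\Z^j$. We can then shrink the sets $Y_i\in\Z^i$ so that they are pairwise disjoint. Thus $\Z_s$ is isomorphic to the sum of the $\Z^i$ over $\V$.

If $\V$-most $\Z^i$ are principal, then $\Z_s$ is isomorphic to $\V$, and Lemma \ref{l:joins} applies. Otherwise $\Z_s$ is not a P-point. As $[0,a]$ is finite, we may then assume that $\Z^i\equiv_T\U_b$ for one $b\le a$ and all $i$. By Lemma \ref{l:joins},
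\[
\V\le_T\Z_s\le_T\V\times\prod_i\Z^i\le_T\V\times\U_b^\omega\equiv_T\V\times\U_b.
\]
Also $\U_b\le_T\Z_s$. Indeed, if $g_i:\U_b\to\Z^i$ are Tukey maps, then so is $X\mapsto\bigcup_i(g_i(X)\cap Y_i)$, since a bound in $\Z_s$ restricts to a bound in some $\Z^i$. Hence $\Z_s\equiv_T\V\times\U_b$, and Lemma \ref{l:joins} completes the induction.
\end{proof}

Together with Lemma \ref{l:joins}, the next theorem gives part (3) of the Main Theorem.

\begin{Theorem}\label{t:last}
In Case II, $a\mapsto\U_a$ is an isomorphism of $P$ onto an initial segment of the Tukey types of ultrafilters.
\end{Theorem}
\begin{proof}
The map preserves order by Theorem \ref{t:rk}, and its range is an initial segment by Lemma \ref{l:below}. If $\U_b\le_T\U_a$, then Lemma \ref{l:below} shows that $\U_b$ is isomorphic to $\U_A$ for some $(0,a]$-structure $A$. By Lemma \ref{l:recursion}(2), $b\le a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:undec}]
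In any of the four orders, consider the sentences that hold in every principal initial segment which is a lattice. This set of sentences is computable from the theory of the order. It contains the theory of lattices, and by Theorems \ref{t:rk} and \ref{t:last} it is contained in the theory of finite lattices. The latter theory is hereditarily undecidable; see \cite{ELTT}.
\end{proof}

\section{Remarks and open questions}

Well-foundedness cannot be dropped from part (2) of the Main Theorem, even for countable lattices. Consider the lattice that consists of a chain $1>c_0>c_1>\cdots>0$ and one more element $a$, with $0<a<1$, incomparable with every $c_n$. Suppose that it were $\RK(\U)$ for a P-point $\U$. Choose decreasing constellations $g_n$ that give the $c_n$, and a constellation $f$ that gives $a$. Then $f\vee g_n$ gives the class of $\U$. So it is the greatest constellation, because a map sending $\U$ to an isomorphic ultrafilter is one-to-one on a member of $\U$. By Lemma \ref{l:nec} there is $x$ below all $g_n$ such that $f\vee x$ is the greatest constellation. This $x$ gives the class $0$, which is selective. So $x$ is a minimal constellation, and hence the least one. Then $f\vee x=f$, a contradiction. Thus, in contrast with embeddings, there are restrictions on countable initial segments that are provable in ZFC.

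We have not answered Question \ref{q} in full. For $\le_{RK}$, we do not describe $\Con(\U)$ when it has no least element, or all the ways in which $\RK(\U)$ can be a proper quotient of $\Con(\U)$.

\begin{Question}
Assume $\CH$. Which semilattices without a least element are isomorphic to $\Con(\U)$ for a P-point $\U$? Which countable partial orders are isomorphic to $\RK(\U)$ for a P-point $\U$?
\end{Question}

For $\le_T$, the proof of Lemma \ref{l:below} uses the finiteness of $[0,a]$. Without it, sums of infinitely many different predecessors have to be taken into account.

\begin{Question}
Assume $\CH$. Which infinite partial orders occur as the structure of all Tukey types of ultrafilters below a single P-point?
\end{Question}

By part (2) of the Main Theorem, under $\CH$ every ordinal below $\cc^+$ is an initial segment of the P-points under $\le_{RK}$. Our constructions have length $\omega_1$ and do not reach $\cc^+$ itself.

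\begin{Question}
Does $\CH$ imply that $\cc^+$ is isomorphic to an initial segment of the P-points under $\le_{RK}$?
\end{Question}

\begin{thebibliography}{99}
\bibitem{Bl72} A. Blass, \emph{The intersection of nonstandard models of arithmetic}, J. Symbolic Logic \textbf{37} (1972), 103--106.
\bibitem{Bl73} A. Blass, \emph{The Rudin--Keisler ordering of P-points}, Trans. Amer. Math. Soc. \textbf{179} (1973), 145--166.
\bibitem{BPT} M. Bodirsky, M. Pinsker and T. Tsankov, \emph{Decidability of definability}, J. Symbolic Logic \textbf{78} (2013), 1036--1054.
\bibitem{DMT} N. Dobrinen, J. G. Mijares and T. Trujillo, \emph{Topological Ramsey spaces from Fra\"iss\'e classes, Ramsey-classification theorems, and initial structures in the Tukey types of p-points}, Arch. Math. Logic \textbf{56} (2017), 733--782.
\bibitem{DT1} N. Dobrinen and S. Todorcevic, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.
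\bibitem{DT2} N. Dobrinen and S. Todorcevic, \emph{A new class of Ramsey-classification theorems and their applications in the Tukey theory of ultrafilters, Parts 1 and 2}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1659--1684, and \textbf{367} (2015), 4627--4659.
\bibitem{ELTT} Yu. L. Ershov, I. A. Lavrov, A. D. Taimanov and M. A. Taitslin, \emph{Elementary theories}, Russian Math. Surveys \textbf{20} (1965), no. 4, 35--105.
\bibitem{EHN} D. M. Evans, J. Hubi\v cka and J. Ne\v set\v ril, \emph{Ramsey properties and extending partial automorphisms for classes of finite structures}, Fund. Math. \textbf{253} (2021), 121--153.
\bibitem{GL} G. Gr\"atzer and H. Lakser, \emph{Equationally compact semilattices}, Colloq. Math. \textbf{20} (1969), 27--30.
\bibitem{KR} B. Kuzeljevic and D. Raghavan, \emph{A long chain of P-points}, J. Math. Log. \textbf{18} (2018), 1850004.
\bibitem{survey} B. Kuzeljevic and D. Raghavan, \emph{Order structure of P-point ultrafilters and their relatives}, arXiv:2404.03238.
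\bibitem{La} C. Laflamme, \emph{Forcing with filters and complete combinatorics}, Ann. Pure Appl. Logic \textbf{42} (1989), 125--163.
\bibitem{Pu} C. Puritz, \emph{Skies, constellations and monads}, Contributions to Non-Standard Analysis, North-Holland,,, 1972, 215--243.
\bibitem{RS} D. Raghavan and S. Shelah, \emph{On embedding certain partial orders into the P-points under Rudin--Keisler and Tukey reducibility}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4433--4455.
\bibitem{RT} D. Raghavan and S. Todorcevic, \emph{Cofinal types of ultrafilters}, Ann. Pure Appl. Logic \textbf{163} (2012), 185--199.
\bibitem{Ro} N. I. Rosen, \emph{P-points with countably many constellations}, Trans. Amer. Math. Soc. \textbf{290} (1985), 585--596.
\bibitem{Sch} J. H. Schmerl, \emph{Substructure lattices of models of Peano arithmetic}, Logic Colloquium '84, North-Holland, 1986, 225--243.
\end{thebibliography}
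\end{document}
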